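\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\title{Erd\H os Matching Conjecture: an explicit range for all $k$ and $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\dd}{{\mathcal D}}
\newcommand{\ee}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os Matching Conjecture predicts the maximum number of $k$-subsets of an $n$-set among which no $s+1$ are pairwise disjoint. It was recently proved for $k+s\ge 2^{45}$. Without any largeness assumption, the best known range is Frankl's $n\ge(2s+1)k-s$. We prove the conjecture for all $k$ and $s$ when $n\ge (s+1)(k+2\sqrt{k\ln n}+5\ln n)$. With $s+\frac32$ in place of $s+1$, the proof is independent of the recent results and needs no computer. It rests on an entropy inequality for random pairs of disjoint sets.
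\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[a,n]=\{a,\ldots,n\}$. The symbols $2^X$ and $\binom Xk$ stand for the family of all subsets and of all $k$-subsets of $X$. For a family $\ff$ of non-empty sets, the \emph{matching number} $\nu(\ff)$ is the largest number of pairwise disjoint members of $\ff$.

How large can $\ff\subset\binom{[n]}k$ be if $\nu(\ff)\le s$? For $n\ge(s+1)k$ there are two competing examples:
\begin{equation}
\aaa=\binom{[(s+1)k-1]}{k},\qquad \bb=\Big\{B\in\binom{[n]}k: B\cap[s]\ne\varnothing\Big\}.
\end{equation}

\begin{conjecture}[Erd\H os \cite{E}]\label{emc}
If $n\ge(s+1)k$ and $\ff\subset\binom{[n]}k$ has $\nu(\ff)\le s$, then $|\ff|\le\max\{|\aaa|,|\bb|\}$.
\end{conjecture}

The family $\bb$ is the larger one as soon as $n\ge(s+1)(k+\frac12)$. Frankl \cite{F17} and Kolupaev and Kupavskii \cite{KK} proved that $\aaa$ is extremal in narrow ranges above $(s+1)k$. For $\bb$, the best published bound that holds for all $k$ and $s$ is the following.

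\begin{theorem}[Frankl \cite{F13}]\label{thF}
If $n\ge(2s+1)k-s$ and $\ff\subset\binom{[n]}k$ has $\nu(\ff)\le s$, then $|\ff|\le|\bb|$, with equality only if $\ff$ is isomorphic to $\bb$.
\end{theorem}

For sufficiently large $s$, Frankl and Kupavskii \cite{FK} lowered the bound on $n$ to $\frac53sk-\frac23s$. In 2026 the conjecture was settled for fixed $k$ and large $s$ by Chi, Sun and Wang \cite{CSW}, following Cao, Liu and Zhang \cite{CLZ}. It was also settled for all $s$ above an absolute constant \cite{larges}, and for $s=2$ and large $k$ \cite{stwo}. The strongest result so far is the next one.

\begin{theorem}[Iarovikova et al.\ \cite{IKK}, Ling \cite{L}]\label{thL}
There is an absolute constant $K$ such that Conjecture~\ref{emc} holds whenever $k+s\ge K$.
\end{theorem}

According to \cite{L}, one may take $K=2^{45}$. In both papers the case of bounded $s$ needs a separate and technical argument, which in \cite{L} relies on a computer certificate.

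This note is about the pairs $(k,s)$ that Theorem~\ref{thL} leaves out. For them, Theorem~\ref{thF} misses the conjectured threshold by a factor of almost $2$. We replace this factor by an explicit one that is close to $1$ once $k$ is large compared with $\ln n$. Put
\begin{equation}
k_+=k+2\sqrt{k\ln n}+5\ln n.
\end{equation}

\begin{theorem}\label{th1}
Let $k\ge2$, $s\ge1$ and $n\ge(s+\frac32)k_+$. If $\ff\subset\binom{[n]}k$ has $\nu(\ff)\le s$, then $|\ff|\le|\bb|$, with equality only if $\ff$ is isomorphic to $\bb$.
\end{theorem}

The proof of Theorem~\ref{th1} uses none of the results of 2026. If we allow ourselves Theorem~\ref{thL}, then we also get the optimal leading term.

\begin{theorem}\label{th2}
The conclusion of Theorem~\ref{th1} holds for all $k\ge2$, $s\ge1$ and $n\ge(s+1)k_+$.
\end{theorem}

For example, take $k=10^4$ and $s=10$, where $\bb$ overtakes $\aaa$ at $n\approx 11k$. Theorem~\ref{thF} needs $n\ge 21k-10$. Theorem~\ref{th1} applies for $n\ge12.4k$, and Theorem~\ref{th2} for $n\ge11.9k$.

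We do not settle the conjecture. Our theorems say nothing about $n<(s+1)k_+$, and they add nothing to Theorem~\ref{thF} when $k\le50$. For $k+s\ge K$ they are contained in the results of \cite{IKK,L}.

Most of the work goes into the following inequality for the $p$-biased measure $\mu_p$.

\begin{theorem}\label{th3}
Let $s\ge1$ and $0<p\le 1/(s+\frac32)$. If $\ff\subset2^{[n]}$ has $\nu(\ff)\le s$, then $\mu_p(\ff)\le1-(1-p)^s$.
\end{theorem}

The statement of Theorem~\ref{th3} also follows from Theorem~\ref{thL} by letting $k\to\infty$. What is new is its short proof, which treats all $s$ at once. We remove the members of a matching one at a time. Each is sampled from a weight on the boundary of $\ff$, chosen so that its removal hardly changes the measure of what is left (Proposition~\ref{weight}).

Several of the ideas have predecessors. Induction on $s$ is also used for bounded $s$ in \cite{IKK,L}. The weight is built by tensorizing entropy, in the spirit of the drift arguments of Eldan and Lee \cite{EL}. It plays the role that the inequalities of Feige and Samuels (see \cite{LS}) play in \cite{CLZ}. Passing from $\mu_p$ to uniform families through the Kruskal--Katona theorem and isoperimetry is the method of Ellis, Keller and Lifshitz \cite{EKL}; see also Friedgut \cite{Fr}. We make that passage explicit and uniform in $s$.

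\section{Definitions and set-up}

\subsection{Shifting and sections}

All ground sets $X$ are finite sets of positive integers. A family is an \emph{up-set} if it is closed under taking supersets, and a \emph{down-set} if it is closed under taking subsets. It is \emph{shifted} if it is closed under replacing an element of a member by a smaller element of $X$ outside that member.

The $(i,j)$-shift, for $i<j$, replaces $j$ by $i$ in every member for which the result is a new set of the same size. Shifts preserve the number of sets of each size and do not increase $\nu$, and finitely many of them produce a shifted family \cite{F87}. The up-set generated by a shifted family is shifted and has the same matching number.

The measure $\mu_p$ on $2^X$ is given by $\mu_p(\{A\})=p^{|A|}(1-p)^{|X|-|A|}$. Let $y=\min X$. The \emph{sections} of a function $h$ on $2^X$ are the functions
$$h^0(A)=h(A),\qquad h^1(A)=h(A\cup\{y\}),\qquad A\subset X\setminus\{y\}.$$
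The sections $\dd^0,\dd^1$ of a family $\dd$ are defined through its indicator $\one_\dd$. If $\dd$ is a down-set, then $\dd^1\subset\dd^0$. We call $h$ \emph{decreasing} if $h(A)\ge h(B)$ whenever $A\subset B$.

\subsection{Random disjoint pairs}

Let $0<p<\frac12$ and $r=p/(1-p)$, and let $\E$ denote expectation under $\mu_p$. Put each element of $X$ independently into $A$ with probability $p$, into $B$ with probability $p$, and into neither with probability $1-2p$. Write $\langle f,h\rangle$ for the expectation of $f(A)h(B)$. This form is symmetric, and
\begin{equation}\label{rec}
\langle f,h\rangle=(1-2p)\langle f^0,h^0\rangle+p\langle f^1,h^0\rangle+p\langle f^0,h^1\rangle.
\end{equation}
Given $A$, the set $B$ has distribution $\mu_r$ on $2^{X\setminus A}$. Let $Th(A)$ be the corresponding mean of $h(B)$, so that $\langle f,h\rangle=\E[f\cdot Th]$.

If $h$ is decreasing, then $Th$ is increasing. Hence the Harris inequality \cite{H} gives
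\begin{equation}\label{harris}
\langle\one_\dd,h\rangle\le\mu_p(\dd)\,\E h
\end{equation}
for every down-set $\dd$ and every decreasing $h$.

The operator $T$ is a tensor power of a self-adjoint operator with eigenvalues $1$ and $-r$. Thus, if every member of $\ff$ meets every member of $\G$, we have the Hoffman-type bound
\begin{equation}\label{hoff}
\mu_p(\ff)\mu_p(\G)\le r^2(1-\mu_p(\ff))(1-\mu_p(\G)).
\end{equation}
In particular, an intersecting family has measure at most $p$.

\subsection{Entropy}

Put $J(y)=y\ln(1/y)$ and $J(y,c)=cJ(y/c)$, with $J(0)=J(0,0)=0$. The second function is concave and homogeneous, hence superadditive, and $J(y,c)\le c/e$. For $0<x<1$ define
$$\Phi_x(y_0,y_1)=J\big((1-x)y_0+xy_1\big)-(1-x)J(y_0)-xJ(y_1).$$
This function is homogeneous of degree $1$. For $0<g\le1$ and $c=1-x+xg$, the log-sum inequality gives
\begin{equation}\label{logsum}
\Phi_x(y_0,y_1)\ge(1-x)y_0\ln\frac1c+xy_1\ln\frac gc,
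\end{equation}
with equality if $y_1=gy_0$. Since $J''(y)=-1/y$, Taylor's formula gives, for $y_0>y_1\ge0$,
\begin{equation}\label{green}
\frac{\Phi_x(y_0,y_1)}x=(y_0-y_1)^2\int_0^1\frac{\min\{t,\frac{1-x}x(1-t)\}}{y_1+t(y_0-y_1)}\,dt.
\end{equation}

\section{Proof of Theorem~\ref{th3}}

\subsection{A strict isoperimetric inequality}

For $0<x<1$ put $u(x)=-\ln(1-x)$. For a non-empty down-set $\dd$ define
$$\tau_x(\dd)=\frac{-\ln\mu_x(\dd)}{u(x)},\qquad \Delta_x(\dd)=-(1-x)\frac{d\mu_x(\dd)}{dx}-\frac{J(\mu_x(\dd))}{u(x)},$$
and let $\Delta_x(\varnothing)=0$. Thus $\mu_x(\dd)=(1-x)^{\tau_x(\dd)}$, and differentiation gives
\begin{equation}\label{dtau}
\frac{d\tau_x(\dd)}{d\ln u(x)}=\frac{\Delta_x(\dd)}{\mu_x(\dd)}.
\end{equation}
The inequality $\Delta_x\ge0$ is the biased edge-isoperimetric inequality (see \cite{EKL}). We need a strict form of it. The \emph{interior} of $\dd$ consists of the sets $A\in\dd$ with $A\cup\{y\}\in\dd$ for every $y\in X$.

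\begin{claim}\label{iso}
Let $\dd$ be a non-empty down-set, and let $\ee$ be a subfamily of its interior. Then
\begin{equation}\label{isoeq}
\Delta_x(\dd)\ge\frac x{u(x)}\,\mu_x(\ee)\,\tau_x(\dd).
\end{equation}
In particular, $\tau_x(\dd)$ is non-decreasing in $x$. If $X\ne\varnothing$, then also $\Delta_x(\dd)\ge(1-x)\Delta_x(\dd^0)$.
\end{claim}

\begin{proof}
We use induction on $|X|$, the case $X=\varnothing$ being trivial. Write $u=u(x)$, $\beta_i=\mu_x(\dd^i)$ and $b=\beta_1/\beta_0$. Differentiating $\mu_x(\dd)=(1-x)\beta_0+x\beta_1$, we obtain
\begin{equation}\label{Drec}
\Delta_x(\dd)=(1-x)\Delta_x(\dd^0)+x\Delta_x(\dd^1)+\beta_0\psi(b),
\end{equation}
where $\psi(b)=(1-x)(1-b)-\Phi_x(1,b)/u$. We have $\psi(0)=\psi(1)=0$ and
$$\psi''(b)=-\frac{x(1-x)}{ub(1-x+xb)}\le\frac{x(1-x)}uJ''(b).$$
Hence $\psi(b)\ge\frac{x(1-x)}uJ(b)\ge\frac{x(1-x)}ub(1-b)$. All terms in \eqref{Drec} are therefore non-negative. This proves the last assertion. It also proves \eqref{isoeq} when $\dd^1=\varnothing$, because then $\ee=\varnothing$.

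Let $\dd^1\ne\varnothing$. The section $\ee^i$ lies in the interior of $\dd^i$, and $\ee^0\subset\dd^1$. By induction,
$$\Delta_x(\dd)\ge\frac xu\Big((1-x)\mu_x(\ee^0)\big(\tau_x(\dd^0)+1-b\big)+x\mu_x(\ee^1)\tau_x(\dd^1)\Big).$$
Now $\tau_x(\dd)\le\tau_x(\dd^1)$, as $\mu_x(\dd)\ge\beta_1$. Also $\tau_x(\dd)\le\tau_x(\dd^0)+1-b$, as
$$\mu_x(\dd)=\beta_0\big(1-x(1-b)\big)\ge\beta_0(1-x)^{1-b}.$$
This gives \eqref{isoeq}, and monotonicity follows from \eqref{dtau}.
\end{proof}

\subsection{A weight on the boundary}

For $0<p<\frac12$ and $r=p/(1-p)$ put
$$\rho=\frac{u(r)}{u(p)}>1,\qquad\kappa=(1-r)\rho.$$
We begin with a two-point inequality.

\begin{claim}\label{two}
For each $b\in[0,1]$ there are $d\ge0$ and $a\ge0$ such that $a\le\ln(1/b)$ if $b>0$, $a=0$ if $b=0$, and
\begin{align}
d(y_0-y_1)-ay_1&\le\Phi_r(y_0,y_1)/r,\label{two1}\\
d(1-b)-\kappa ab&\ge\kappa\,\Phi_p(1,b)/p.\label{two2}
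\end{align}
Here \eqref{two1} is asserted for all $y_0,y_1\ge0$, with $y_1=0$ if $b=0$.
\end{claim}

\begin{proof}
The definition of $\kappa$ says that
\begin{equation}\label{kappa}
\Phi_r(1,0)/r=\kappa\,\Phi_p(1,0)/p.
\end{equation}
For $b=0$ let $d$ be this common value. For $b=1$ take $d=a=0$.

Let $0<b<1$ and $\sigma=1-b$. Put
$$g=\frac{\kappa b}{\sigma+\kappa b},\qquad c=1-r+rg,\qquad d=\frac{1-r}r\ln\frac1c,\qquad a=\ln\frac cg-d.$$
Then \eqref{two1} is exactly \eqref{logsum}. We have $a\ge0$ because $c\ge g^r$. Since $1-r\le\kappa$, we have $c/g=((1-r)\sigma+\kappa b)/(\kappa b)\le1/b$, and so $a\le\ln(1/b)$.

Equality holds in \eqref{two1} at $(y_0,y_1)=(\sigma+\kappa b,\kappa b)$. Thus \eqref{two2} is equivalent to
$$\Phi_r(\sigma+\kappa b,\kappa b)/r-\kappa\,\Phi_p(1,b)/p\ge0.$$
Apply \eqref{green} to both terms, substituting $\kappa t$ for $t$ in the first. The difference becomes
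$$\kappa\sigma^2\int_0^\infty\frac{G(t)}{b+t\sigma}\,dt,\qquad G(t)=\min\Big\{t,\tfrac{1-r}r\big(\tfrac1\kappa-t\big)\Big\}_+-\min\Big\{t,\tfrac{1-p}p(1-t)\Big\}_+,$$
where $y_+=\max\{y,0\}$. As $\frac{1-r}r<\frac{1-p}p$, there is $t_0\ge0$ such that $G\le0$ on $(0,t_0)$ and $G\ge0$ on $(t_0,\infty)$. The same formula with $b=0$, together with \eqref{kappa}, gives $\int_0^\infty G(t)t^{-1}dt=0$. The function $t/(b+t\sigma)$ is increasing, and so
$$\int_0^\infty\frac{G(t)}{b+t\sigma}\,dt=\int_0^\infty\frac{G(t)}t\Big(\frac t{b+t\sigma}-\frac{t_0}{b+t_0\sigma}\Big)dt\ge0.\qedhere$$
\end{proof}

The next proposition is our main tool.

\begin{claim}\label{weight}
For every down-set $\dd\subset2^X$ there is a function $w\ge0$ that vanishes on $\dd$ and satisfies
\begin{equation}\label{w}
\E w\ge\kappa J(\mu_p(\dd)),\qquad\langle w,h\rangle\le J\big(\langle\one_\dd,h\rangle,\E h\big)
\end{equation}
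for all decreasing $h\ge0$.
\end{claim}

\begin{proof}
We use induction on $|X|$. If $X$ or $\dd$ is empty, take $w=0$. Otherwise put $\beta_i=\mu_p(\dd^i)$ and $b=\beta_1/\beta_0$. Take $d$ and $a$ from Proposition~\ref{two}, and let $w_i$ be the function for $\dd^i$.

Put $\theta=1-a/\ln(1/\beta_1)$, with $\theta=1$ if $a=0$. Since $a\le\ln(1/b)\le\ln(1/\beta_1)$ when $b>0$, we have $0\le\theta\le1$. Define $w$ by its sections:
$$w^0=w_0,\qquad w^1=\theta w_1+d\,\one_{\dd^0\setminus\dd^1}.$$
This function is non-negative and vanishes on $\dd$. Using $(1-\theta)J(\beta_1)=a\beta_1$ and \eqref{two2}, we get
\begin{align*}
\E w&\ge\kappa(1-p)J(\beta_0)+\kappa pJ(\beta_1)+p\big(d(\beta_0-\beta_1)-\kappa a\beta_1\big)\\
&\ge\kappa\big((1-p)J(\beta_0)+pJ(\beta_1)+\Phi_p(\beta_0,\beta_1)\big)=\kappa J(\mu_p(\dd)).
\end{align*}

Now let $h\ge0$ be decreasing and not identically zero. Put $H=\E h^0>0$ and $y_i=\langle\one_{\dd^i},h^0\rangle/H$. By \eqref{harris} we have $y_1\le\beta_1$, and therefore $\theta J(y_1)\le J(y_1)-ay_1$. Note that $1-2p=(1-p)(1-r)$ and $p=(1-p)r$. By induction and \eqref{two1},
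\begin{align*}
(1-2p)\langle w^0,h^0\rangle+p\langle w^1,h^0\rangle
&\le(1-p)H\big((1-r)J(y_0)+r\theta J(y_1)+rd(y_0-y_1)\big)\\
&\le(1-p)H\,J\big((1-r)y_0+ry_1\big)\\
&=J\big((1-2p)\langle\one_{\dd^0},h^0\rangle+p\langle\one_{\dd^1},h^0\rangle,\ (1-p)H\big).
\end{align*}
By induction we also have $p\langle w^0,h^1\rangle\le J(p\langle\one_{\dd^0},h^1\rangle,\,p\E h^1)$. Add the two bounds, and use \eqref{rec} and the superadditivity of $J$.
\end{proof}

\subsection{A stronger statement}

For the induction on $s$ we need a little slack. Put
$$p_s=\frac2{2s+3},\qquad\eps_s=\frac1{8(s+1)^3},\qquad K_s=\frac2{2s+1}-\eps_s.$$

\begin{claim}\label{strong}
Let $\ff\subset2^X$, $X\ne\varnothing$, be a shifted up-set with $\nu(\ff)\le s$, and let $\dd=2^X\setminus\ff$. Then the numbers $\beta_i=\mu_{p_s}(\dd^i)$ satisfy
\begin{equation}\label{strongeq}
\beta_0+K_s\beta_1\ge(1-p_s)^{s-1}.
\end{equation}
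\end{claim}

Since $K_s<p_s/(1-p_s)$, inequality \eqref{strongeq} gives
\begin{equation}\label{plain}
\mu_{p_s}(\dd)\ge(1-p_s)^s.
\end{equation}
By Proposition~\ref{iso} we then have $\tau_p(\dd)\le s$ for all $p\le p_s$. In Theorem~\ref{th3} we may assume that $\ff$ is a shifted up-set, so the theorem follows.

We prove Proposition~\ref{strong} by induction on $s$, and we may take $X=[n]$.

\medskip\noindent\emph{The case $s=1$.} Here $p=\frac25$ and $r=\frac23$. Put $\alpha=\mu_p(\ff^0)=1-\beta_0$. We must show that $\alpha\le K_1\beta_1$. Every member of $\ff^0$ meets every member of $\ff^1$, so \eqref{hoff} gives $\alpha(1-\beta_1)\le\frac49(1-\alpha)\beta_1$. Equivalently,
$$\alpha\le\Big(\frac49+\frac59\alpha\Big)\beta_1.$$

We bound $\alpha$ by Frankl's random walk method \cite{F87}. If $n=1$, then $\alpha=0$, so let $n\ge2$. Take the members of $\ff^0$ that contain $2$, and delete $2$ from them. The resulting family is intersecting, since by shiftedness $2$ may be replaced by $1$. So it has measure at most $p$.

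Next, every $A\in\ff$ has $|A\cap[t]|>t/2$ for some $t$. Otherwise $\ff$ would contain the disjoint sets $\{2,4,\ldots,2|A|\}$ and $\{1,3,\ldots,2|A|-1\}$. If $1,2\notin A$, then the walk that steps up at the elements of $A$ and down elsewhere must rise by $3$ after time $2$. This has probability at most $r^3$.

Altogether $\alpha\le p^2+(1-p)r^3<0.34$, and hence $\frac49+\frac59\alpha<0.64<K_1$.

\subsection{Removing one set}

Let $s\ge2$, and assume Proposition~\ref{strong} for $s-1$. Put $p=p_s$, so that $r=\frac2{2s+1}=p_{s-1}\le0.4$. We abbreviate
$$u=u(r),\quad v=u(p)=\ln(1+r),\quad\delta=su-1,\quad\eps=\eps_s,\quad\eps'=\eps_{s-1},$$
$$K=K_s=r-\eps,\quad K'=K_{s-1},\quad\widetilde K=(1-r)K'=r-(1-r)\eps',$$
$$\lambda=(1-r)^{s-1},\quad z_0=(1-r)\lambda=e^{-1-\delta}.$$
Note that $\rho=u/v$ and $\lambda\kappa=z_0\rho$. The bias $p_s$ is chosen so that $z_0$ is very close to $1/e$, where $J$ has its maximum. We first collect the numerical facts that we need.

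\begin{claim}\label{num}
We have $0<\delta<\min\{\frac1{11s^2},\,0.06r\}$ and $1+u\le\rho<1.6$. Moreover,
$$\eta:=(1-r)\eps'-\rho\eps(1+\eps)>3\delta^2.$$
\end{claim}

\begin{proof}
The bounds on $\delta$ follow from the expansion $\delta=\sum_{j\ge1}(2j+1)^{-1}(2s)^{-2j}$. The same expansion for $s+1$ gives $(s+1)v>1$, and so $\rho<(1+\delta)\frac{s+1}s<1.6$. By the binomial series,
$$\frac{\rho-1}u=\frac1v-\frac1u=\frac1r\int_0^1\big((1+r)^t-(1-r)^t\big)\,dt\ge\frac1r\int_0^12rt\,dt=1.$$
Finally, $(1-r)\eps'=\eps\big(\frac{s+1}s\big)^3\frac{2s-1}{2s+1}$, and therefore
$$\eta\ge\eps\,\frac{s+1}s\Big(\frac{2s^2-1}{s^2(2s+1)}-\delta-\eps-\delta\eps\Big)\ge\eps\,\frac{s+1}s\cdot\frac{0.7-0.06}s=\frac{0.08}{s^2(s+1)^2}>\frac3{121s^4}.\qedhere$$
\end{proof}

Let $h=\one_\dd$. For each member of $\ff$, the members disjoint from it form a shifted up-set on its complement, with matching number at most $s-1$. If the chosen member avoids $1$, we apply \eqref{strongeq} to that up-set. If it contains $1$, we apply \eqref{plain}, which is trivial on an empty ground set. With $T$ acting on functions on $2^{[2,n]}$, this gives
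\begin{align}
Th^0(A)+K'\,Th^1(A)&\ge\lambda/(1-r)&&\text{for }A\in\ff^0,\label{I0}\\
Th^0(A)&\ge\lambda&&\text{for }A\in\ff^1.\label{I1}
\end{align}

Suppose that \eqref{strongeq} fails. As $\varnothing\in\dd$, we have $\beta_0>0$. Put $b=\beta_1/\beta_0$ and $t=\ln(1/\beta_0)$. Our assumption reads
\begin{equation}\label{fail}
t>(s-1)v+\ln(1+Kb).
\end{equation}

\medskip\noindent\emph{Case 1: $b\ge\frac15$.} Let $f$ be the function on $2^{[n]}$ with sections $f^0=h^0$ and $f^1=(\widetilde K/r)h^1$. It is decreasing, since $\widetilde K\le r$. By \eqref{I0} and \eqref{I1}, we have $Tf\ge\lambda$ on $\ff$. Let $w$ be the weight for $\dd$, and put $\beta=\mu_p(\dd)$. By \eqref{w},
$$z_0\rho J(\beta)\le\lambda\,\E w\le\langle w,f\rangle\le\E f/e.$$
Here $\beta=(1-p)\beta_0(1+rb)$ and $\E f=(1-p)\beta_0(1+\widetilde Kb)$. With $b_*=b/(1+rb)>\frac16$, we get
$$e^{-\delta}\rho\ln(1/\beta)\le1-(1-r)\eps'b_*.$$
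On the other hand, \eqref{fail} gives
$$\ln\frac1\beta>sv-\ln\frac{1+rb}{1+Kb}\ge sv-\frac{\eps b}{1+Kb}\ge sv-\eps(1+\eps)b_*.$$
Since $\rho sv=1+\delta$, the last two displays imply $\eta b_*<1-e^{-\delta}(1+\delta)\le\delta^2/2$. This contradicts Proposition~\ref{num}.

\medskip\noindent\emph{Case 2: $b<\frac15$.} Define $y$ and $z$ by
$$\langle h^0,h^0\rangle=\beta_0y,\qquad\langle h^0,h^1\rangle=\beta_1z,$$
where $z=0$ if $b=0$. Average \eqref{I0} against the weight for $\dd^0$, and apply \eqref{w} to $h^0$ and $h^1$ separately. This gives
$$\lambda\rho t\le J(y)+K'bJ(z).$$
Averaging \eqref{I1} over $\dd^0\setminus\dd^1$ gives $y-bz\ge\lambda(1-b)$. The tangent to $J$ at $\lambda$ has slope $-(u-\delta)<0$, and so $J(y)\le J(\lambda)+(u-\delta)b(\lambda-z)$. Since $J(\lambda)=\lambda\rho(s-1)v$, we obtain from \eqref{fail} that
\begin{equation}\label{A}
\lambda\rho\ln(1+Kb)<b\big((u-\delta)(\lambda-z)+K'J(z)\big).
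\end{equation}
In particular, $b>0$.

Put $L=\ln(1/b)>\ln5$ and write $z=z_0(1+\zeta)$. The tangent to $J$ at $z_0$ gives
\begin{equation}\label{tan}
J(z)\le z_0(1+\delta+\delta\zeta).
\end{equation}
Average \eqref{I1} against the weight for $\dd^1$. By \eqref{w} and the symmetry of $\langle\cdot,\cdot\rangle$, we have $\lambda\kappa J(\beta_1)\le J(\beta_1z,\beta_0)$, that is,
$$z_0\rho(t+L)\le J(z)+zL.$$
Now use \eqref{tan} and $\rho t>(s-1)u=1+\delta-u$. We get
$$(L+\delta)\zeta>(\rho-1)L-u\ge u(L-1).$$
As $u\ge r$ and $\delta<0.024$, it follows that $\zeta>0.37r$.

It remains to divide \eqref{A} by $\lambda b$. By \eqref{tan} and $\widetilde K\le r$, the right-hand side becomes at most
$$(u-\delta)\big(r-(1-r)\zeta\big)+\widetilde K(1+\delta+\delta\zeta)\le ur+\widetilde K-\big((1-r)u-\delta\big)\zeta.$$
The left-hand side becomes at least
$$\rho K-\rho K^2b/2\ge r+ur-\rho\eps-0.16r^2.$$
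Since $(1-r)\eps'>\rho\eps$, we conclude that $((1-r)u-\delta)\zeta<0.16r^2$. However, $(1-r)u-\delta\ge0.54r$, and $0.54\cdot0.37>0.16$.

This contradiction completes the proof of Proposition~\ref{strong} and of Theorem~\ref{th3}.

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

Both theorems are instances of the following statement.

\begin{claim}\label{transfer}
Let $q\ge s+1$ be real. Assume that every family with matching number at most $s$, on any ground set, has $\mu_{1/q}$-measure at most $1-(1-1/q)^s$. Then the conclusion of Theorem~\ref{th1} holds for all $k\ge2$ and $n\ge qk_+$.
\end{claim}

By Theorem~\ref{thF} we may assume that $n<(2s+1)k$, so that $k_+<2k$. Then $k>2\sqrt{k\ln n}+5\ln n$, which forces $k>11.8\ln n>11.8\ln(2k)$. Consequently,
\begin{equation}\label{sizes}
k>50,\qquad\ln n>4.6,\qquad k+50<k_+<2k.
\end{equation}

Let $\ff\subset\binom{[n]}k$ satisfy $\nu(\ff)\le s$ and $|\ff|\ge|\bb|$. We first assume that $\ff$ is shifted and show that $\ff=\bb$. Put
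$$N=n-s,\qquad\G=\ff\setminus\bb\subset\binom{[s+1,n]}k,\qquad\gamma=|\G|\Big/\binom Nk.$$

\subsection{Few sets avoid $[s]$}

\begin{claim}\label{few}
We have $\gamma\le10.4/n$.
\end{claim}

\begin{proof}
Let $\dd$ be the complement in $2^{[n]}$ of the up-set generated by $\ff$. It has at most $\binom{n-s}k$ members of size $k$. By the Kruskal--Katona theorem \cite{Kr,Ka}, it has at most $\binom{n-s}j$ members of each size $j\ge k$.

Put $m=k_+-\ln n$, $x_1=m/n$ and $x_2=1/q$. Since $(m-k)^2\ge4m\ln n$, Chernoff's bound gives
$$\mu_{x_1}(\dd)\le(1-x_1)^s+\exp\Big(-\frac{(m-k)^2}{2m}\Big)\le(1-x_1)^s+n^{-2}.$$
We have $(1-x_1)^s>1/e$ and $u(x_1)\ge k/n$. Hence $\tau_{x_1}(\dd)\ge s-e/(nk)$. On the other hand, $\tau_{x_2}(\dd)\le s$ by the assumption of Proposition~\ref{transfer}. By \eqref{sizes},
$$\ln\frac{u(x_2)}{u(x_1)}\ge\ln\frac{x_2}{x_1}\ge\ln\Big(1+\frac{\ln n}m\Big)\ge\ln\Big(1+\frac{2.3}k\Big)\ge\frac2k.$$
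Thus, by \eqref{dtau} and the monotonicity of $\tau_x$, there is $x\in[x_1,x_2]$ with
\begin{equation}\label{goodx}
\Delta_x(\dd)\le\frac e{2n}\,\mu_x(\dd),\qquad s-0.01\le\tau_x(\dd)\le s.
\end{equation}

Put $\omega=x/(1-x)\le1/s$. Let $\dd_j=\dd\cap2^{[j+1,n]}$, so that $\dd_j^0=\dd_{j+1}$. For $0\le j\le s-1$ put $b_j=\mu_x(\dd_j^1)/\mu_x(\dd_{j+1})\le1$. Then
\begin{equation}\label{chain}
\mu_x(\dd_j)=(1-x)(1+\omega b_j)\mu_x(\dd_{j+1}).
\end{equation}
This has two consequences for $j\le s-1$:
$$\tau_x(\dd_j)\ge\tau_x(\dd)-j\ge0.99,\qquad(1-x)^{j+1}\mu_x(\dd_{j+1})\ge\frac{\mu_x(\dd)}{(1+1/s)^s}\ge\frac{\mu_x(\dd)}e.$$

By shiftedness, every set $A\subset[j+2,n]$ with $A\cup\{j+1\}\in\dd$ lies in the interior of $\dd_j$. These sets have measure $(1-x)b_j\mu_x(\dd_{j+1})$ in $2^{[j+1,n]}$. Also $x/u(x)\ge0.72$, because $x\le\frac12$. Proposition~\ref{iso} now yields
$$\Delta_x(\dd)\ge(1-x)^j\Delta_x(\dd_j)\ge0.72\cdot0.99\cdot b_j\,\mu_x(\dd)/e.$$
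Comparing with \eqref{goodx}, we get $b_j\le5.2/n$. By \eqref{chain} and $\tau_x(\dd)\le s$,
$$\mu_x(\dd_s)\ge\prod_{j=0}^{s-1}(1+\omega b_j)^{-1}\ge1-\frac{5.2}n.$$

The complement of $\dd_s$ in $2^{[s+1,n]}$ is the up-set generated by $\G$. It contains at least a $\gamma$-fraction of the sets of each size $j\ge k$. A binomial variable with parameters $N$ and $x$ has mean at least $m-1\ge k$, so it is at least $k$ with probability at least $\frac12$. Therefore $\gamma/2\le5.2/n$.
\end{proof}

\subsection{No set avoids $[s]$}

\begin{claim}\label{none}
We have $\ff=\bb$.
\end{claim}

\begin{proof}
It is enough to show that $\gamma=0$, so suppose that $\gamma>0$. For $i\in[s]$ let $\mathcal M_i$ consist of the $(k-1)$-sets $E\subset[s+1,n]$ with $E\cup\{i\}\notin\ff$. Put $a_i=|\mathcal M_i|/\binom N{k-1}$ and $a=a_1+\ldots+a_s$. From $|\ff|\ge|\bb|$ we get $\sum_i|\mathcal M_i|\le|\G|$. Hence
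\begin{equation}\label{missing}
a\le\gamma\,\frac{N-k+1}k\le\frac{10.4}k.
\end{equation}

Choose uniformly at random pairwise disjoint subsets $A,E_1,\ldots,E_s$ of $[s+1,n]$, with $|A|=k$ and $|E_i|=k-1$. If $A\in\G$, then $E_i\in\mathcal M_i$ for some $i$, because $\nu(\ff)\le s$.

The non-trivial eigenvalues of the normalized adjacency matrix of the Kneser graph on $\binom{[s+1,n]}k$ have absolute value at most $\ell=k/(N-k)$; see \cite{Lo}. Apply this to $\one_\G$ and to the function that assigns to a $k$-set the fraction of its $(k-1)$-subsets lying in $\mathcal M_i$. The latter function has mean $a_i$ and mean square at most $a_i$. We obtain
$$\Pr[A\in\G,\ E_i\in\mathcal M_i]\le\gamma a_i+\ell\sqrt{\gamma a_i}.$$
Summing over $i$ gives $\gamma\le\gamma a+\ell\sqrt{s\gamma a}$. By \eqref{missing} and \eqref{sizes},
$$1-\frac{21}k\le(1-a)^2\le\frac{s\ell^2a}\gamma\le\frac{sk(N-k+1)}{(N-k)^2}\le\frac{sk}{N-k-1}\le\frac k{k+49}.$$
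In the last step we used $n\ge(s+1)(k+50)$. This is impossible for $k>50$.
\end{proof}

\subsection{Concluding the proofs}

We now drop the assumption that $\ff$ is shifted, by the usual argument (cf.\ \cite[Lemma 3]{IKK}). By Proposition~\ref{none}, repeated shifting turns $\ff$ into $\bb$. So it suffices to show the following: if $\nu(\ff)\le s$, and an $(i,j)$-shift turns $\ff$ into the family of all $k$-sets meeting an $s$-set $S$, then $\ff$ is isomorphic to $\bb$.

The shift can change $\ff$ only if $i\in S$ and $j\notin S$. In that case $\ff$ contains all $k$-sets that meet $S\setminus\{i\}$ or contain both $i$ and $j$. Moreover, for each $(k-1)$-set $E$ disjoint from $S\cup\{j\}$, it contains exactly one of $E\cup\{i\}$ and $E\cup\{j\}$. If the choice is the same for all $E$, then we are done.

Otherwise, since the Kneser graph on these sets $E$ is connected, $\ff$ contains two disjoint sets $E\cup\{i\}$ and $E'\cup\{j\}$. As $n\ge(s+1)k$, we can add $s-1$ further disjoint members, one through each element of $S\setminus\{i\}$. This contradicts $\nu(\ff)\le s$, and Proposition~\ref{transfer} is proved.

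Theorem~\ref{th3} verifies the assumption of Proposition~\ref{transfer} for $q=s+\frac32$. This proves Theorem~\ref{th1}.

For Theorem~\ref{th2} we verify the assumption for $q=s+1$. Let $\mathcal H\subset2^{[l]}$ have $\nu(\mathcal H)\le s$, and fix $p<1/(s+1)$. Let $n'\to\infty$ and $k'=\lfloor pn'\rfloor$. The family
$$\Big\{A\in\binom{[n']}{k'}:A\cap[l]\in\mathcal H\Big\}$$
has matching number at most $s$, and its density tends to $\mu_p(\mathcal H)$. For the parameters $n',k',s$, the density of $\aaa$ tends to $0$, and that of $\bb$ tends to $1-(1-p)^s$. By Theorem~\ref{thL}, we get $\mu_p(\mathcal H)\le1-(1-p)^s$. By continuity this also holds for $p=1/(s+1)$, and Theorem~\ref{th2} follows.

\end{document}
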